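\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

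\begin{document}

\title[Surjectivity of multilinear Lie polynomials]{Surjectivity of multilinear Lie polynomials on semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Lie polynomial which is not an identity of $\fsl_2(\C)$. By a theorem of Bandman, Gordeev, Kunyavskii and Plotkin, the image of $f$ in any complex semisimple Lie algebra is dense, but it need not be the whole algebra. We prove that it is the whole algebra whenever $f$ is multilinear. In particular, the Lie version of the L'vov--Kaplansky conjecture holds in degrees up to four for all complex semisimple Lie algebras. We also prove this version of the conjecture, with no assumption on the multilinear polynomial $f$, for $\fsl_3(\C)$ and for $\fso_N(\C)$ with $N\ge 2\deg f+2$.
\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, Lie algebras in this paper are finite dimensional and complex. We write $M_n$ for the algebra of complex $n\times n$ matrices and $e_{ij}$ for its matrix units. A Lie polynomial $f=f(x_1,\dots,x_m)$ is {\em multilinear} if every variable occurs exactly once in each of its monomials. Its {\em image} in a Lie algebra $\g$ is the set
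$$f(\g)=\{f(a_1,\dots,a_m)\,|\,a_1,\dots,a_m\in\g\}.$$
We call $f$ an {\em identity} of $\g$ if $f(\g)=\{0\}$, and we say that $f$ is {\em surjective} on $\g$ if $f(\g)=\g$.

Borel \cite{Bo} proved that a nontrivial word has a dense image in every connected semisimple algebraic group. Bandman, Gordeev, Kunyavskii and Plotkin found a counterpart for Lie algebras. Over $\C$ it reads as follows.

\begin{theorem}\label{bgkp}\cite{BGKP}
If a Lie polynomial $f$ is not an identity of $\fsl_2$, then $f(\g)$ is Zariski dense in $\g$ for every semisimple Lie algebra $\g$.
\end{theorem}

This leaves open which of these polynomials are surjective. Not all of them are: there is a homogeneous Lie polynomial whose image in $\fsl_2$ consists of the semisimple elements only \cite{KBMRLie}. On the other hand, the commutator is surjective on every semisimple Lie algebra \cite{Br}, and so are the Engel polynomials \cite{BGKP}.

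The multilinear case is of particular interest because of the L'vov--Kaplansky conjecture, according to which the image of a multilinear associative polynomial in $M_n$ is a vector space (see the survey \cite{KBMRY}). The linear span of $f(\g)$ is an ideal, so the Lie version of the conjecture asks whether a multilinear Lie polynomial is either an identity of a given simple Lie algebra or surjective on it. For degrees up to four, a positive answer was given by \v Spenko \cite{Sp} for $\fsl_n$, and by Anzis, Emrich and Valiveti \cite{AEV} for $\fsu(n)$ and $\fso(n)$. For arbitrary degree, the answer is known to be positive for $\fsl_2$ (see \cite{KBMRY}), and a recent theorem of Vitas \cite{Vi} shows that it is positive for $\fsl_n$ when $n$ is sufficiently large compared with the degree.

We settle the surjectivity problem for all multilinear polynomials to which Theorem \ref{bgkp} applies: {\em a multilinear Lie polynomial which is not an identity of $\fsl_2$ is surjective on every semisimple Lie algebra} (Theorem \ref{main}). There is no restriction on the degree, the rank or the type. In particular, every nonzero multilinear Lie polynomial of degree at most four is surjective on every semisimple Lie algebra (Corollary \ref{four}).

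The method is to fix all variables but one and to solve a linear equation in the last one. Section \ref{s2} contains the tools for this. In Section \ref{s3} we prove the main theorem. The fixed arguments are taken from a reductive subalgebra of maximal rank, and the linear map so obtained is shown to be invertible on the complement of this subalgebra. Reduction to subgroups of maximal rank goes back to Borel \cite{Bo}, and solving for the off-diagonal blocks of a matrix is also a step in \cite{Vi}. For most types a sum of copies of $\fsl_2$ suffices, and the argument then covers the compact real forms as well (Corollary \ref{compact}). The types $A_{2k}$ and $G_2$ require a cyclic grading of $\fsl_3$. This grading also yields the Lie version of the conjecture for $\fsl_3$ in all degrees (Theorem \ref{sl3}).

In Section \ref{s4} we drop the assumption concerning $\fsl_2$ and show that every nonzero multilinear Lie polynomial of degree $m$ is surjective on $\fso_N$ for $N\ge 2m+2$ (Theorem \ref{orth}). Apart from Theorems \ref{sl3} and \ref{orth}, we prove nothing about identities of $\fsl_2$. Thus we do not decide the Lie version of the conjecture in full generality, nor the associative conjecture.

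\section{Fixing all variables but one}\label{s2}

From now on, $f$ is a nonzero multilinear Lie polynomial of degree $m\ge 2$; the case $m=1$ is trivial. The word {\em generic} refers to a nonempty Zariski open set. If $\g$ is simple, then $G$ denotes its adjoint group, $C(x)$ is the centralizer of $x$ in $\g$, and $\perp$ refers to the Killing form. Note that $f(\g)$ is stable under $G$ and under multiplication by scalars.

By the Jacobi identity, there is a nonzero multilinear associative polynomial $u$ of degree $m-1$ such that
$$f(x_1,\dots,x_m)=u(\ad x_1,\dots,\ad x_{m-1})\,x_m.$$
We will sometimes renumber the variables, and $u$ always refers to the current numbering. For $a=(a_1,\dots,a_{m-1})\in\g^{m-1}$, define the linear map
$$\Theta_a\colon\g\to\g,\qquad \Theta_a(y)=f(a_1,\dots,a_{m-1},y).$$
If all $a_i$ lie in a subalgebra $\fs$, then $\Theta_a$ leaves every $\fs$-submodule $M$ of $\g$ invariant. It acts on $M$ as the polynomial $u$ evaluated at the operators representing $a_1,\dots,a_{m-1}$ on $M$.

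The first lemma is a variant of an observation of Kanel-Belov, Malev and Rowen (see \cite{KBMRY}).

\begin{lemma}\label{ranktwo}
Let $\varphi\colon V_1\times\cdots\times V_m\to W$ be a multilinear map whose values span a space of dimension at least $2$. Then there is a $j$ such that, for generic values of the other arguments, $\varphi$ has rank at least $2$ as a linear map on $V_j$.
\end{lemma}

\begin{proof}
Take two generic tuples and pass from one to the other by changing one argument at a time. All the values of $\varphi$ along the way are nonzero, and the first and the last are linearly independent. Hence two consecutive values are linearly independent. Having rank at least $2$ is an open condition.
\end{proof}

Next we need a way to recognize invertible operators.

\begin{definition}
A {\em Weyl family} is a finite set of invertible operators on a finite dimensional space, any two of which commute up to a nonzero scalar.
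\end{definition}

Let $\zeta$ be a primitive $d$th root of unity and set
$$P=e_{12}+\cdots+e_{d-1,d}+e_{d1},\qquad Q=\diag(1,\zeta,\dots,\zeta^{d-1}).$$
The {\em Weyl matrices} $P^kQ^l$, $0\le k,l<d$, form a Weyl family. They are a basis of $M_d$, and those different from the identity are a basis of $\fsl_d$. These matrices were used in the study of images of polynomials by Dykema and Klep \cite{DK}. The transposes of the members of a Weyl family form a Weyl family. If $\{p_i\}$ and $\{q_j\}$ are Weyl families, then so is $\{p_i\otimes 1\}\cup\{1\otimes q_j\}$.

The following is an elementary substitute for Amitsur's theorem that generic matrices generate a domain. We will need it on tensor products.

\begin{lemma}\label{weyl}
Let $\fb_1,\dots,\fb_s$ be spaces of operators, each spanned by a subset of one fixed Weyl family. If an associative polynomial $g$ does not vanish on $\fb_1\times\cdots\times\fb_s$, then its generic value on this set is invertible.
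\end{lemma}

\begin{proof}
For each variable, substitute a linear combination of the spanning operators with indeterminate coefficients, using different indeterminates for different variables. Denote all these indeterminates by $t_1,\dots,t_r$ and the corresponding operators by $p_1,\dots,p_r$. As the $p_i$ commute up to scalars, the value of $g$ has the form
$$\sum_{\nu} c_\nu\, t_1^{\nu_1}\cdots t_r^{\nu_r}\,p_1^{\nu_1}\cdots p_r^{\nu_r},\qquad c_\nu\in\C,$$
and not all $c_\nu$ are zero. The coefficient of the lexicographically leading monomial is an invertible operator. Therefore the determinant is a nonzero polynomial in $t_1,\dots,t_r$.
\end{proof}

\begin{lemma}\label{cross}
If $f$ is not an identity of $\fsl_2$, then
$$u(a_1\otimes 1+1\otimes b_1,\dots,a_{m-1}\otimes 1+1\otimes b_{m-1})$$
is invertible on $\C^2\otimes\C^2$ for generic $a_i,b_i\in\fsl_2$.
\end{lemma}

\begin{proof}
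By Lemma \ref{weyl}, it suffices to find one nonzero value. Choose $a\in\fsl_2^{m-1}$ with $\Theta_a\ne0$ on $\fsl_2$, and put $b_i=a_i$. The module $\C^2\otimes\C^2$ contains the adjoint module, on which our operator acts as $\Theta_a$.
\end{proof}

The last lemma of this section is the key step in Brown's theorem on commutators \cite{Br}. We include a short proof.

\begin{lemma}\label{brown}
Let $\h$ be a Cartan subalgebra of a simple Lie algebra $\g$. Then every element of $\g$ is conjugate to an element of $\h^\perp$.
\end{lemma}

\begin{proof}
Fix a system of positive roots. Let $\alpha$ be a long simple root, $\theta$ the highest root, and $U\subseteq G$ the unipotent subgroup corresponding to the positive roots. The $U$-submodule generated by the root vector $e_\alpha$ contains $e_\theta$. Hence it contains $e_{\beta_0},\dots,e_{\beta_s}$ for some roots $\alpha=\beta_0,\dots,\beta_s=\theta$ whose consecutive differences are simple roots. Since $\theta$ involves every simple root, the $\beta_j$ span $\h^*$.

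A generic element $E$ of the orbit $Ue_\alpha\subseteq\h^\perp$ has a nonzero component along each $e_{\beta_j}$, and so $C(E)\cap\h=0$. Taking orthogonal complements gives $[\g,E]+\h^\perp=\g$. The action map $G\times\h^\perp\to\g$ is therefore a submersion at $(1,E)$, and the $G$-stable cone $G\h^\perp$ contains a neighborhood of $E$. The lines spanned by long root vectors form the unique closed $G$-orbit in the projective space of $\g$. Thus every nonzero $x\in\g$ has scalar multiples of conjugates arbitrarily close to $E$, which shows that $x\in G\h^\perp$.
\end{proof}

\section{Polynomials that are not identities of $\fsl_2$}\label{s3}

The goal of this section is the following theorem.

\begin{theorem}\label{main}
Let $f$ be a multilinear Lie polynomial. If $f$ is not an identity of $\fsl_2$, then $f(\g)=\g$ for every semisimple Lie algebra $\g$.
\end{theorem}

Every nonzero Lie identity of $\fsl_2$ has degree at least five \cite{Ra}, so the theorem has the following consequence.

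\begin{corollary}\label{four}
A nonzero multilinear Lie polynomial of degree at most four is surjective on every semisimple Lie algebra.
\end{corollary}

In proving the theorem we may assume that $\g$ is simple. We divide the proof into three subsections according to the type of $\g$.

\subsection{Sums of copies of $\fsl_2$}

We begin with a statement about the structure of $\g$. By the complement of a reductive subalgebra $\fl$ of maximal rank we mean the $\fl$-submodule $\fl^\perp$.

\begin{lemma}\label{structure}
Let $\g$ be simple and not of type $A_{2k}$ or $G_2$. Then $\g$ has a reductive subalgebra $\fl$ of maximal rank with the following properties:
\begin{enumerate}
\item[(a)] $\fs=[\fl,\fl]$ is a direct sum of ideals $\fs_1,\dots,\fs_r$ isomorphic to $\fsl_2$.
\item[(b)] $\fm=\fl^\perp$ is a direct sum of $\fs$-modules of the form $\C^2\otimes\C^2\otimes M'$, where two different ideals $\fs_i$ act naturally on the first two factors, and the remaining ideals act on $M'$.
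\end{enumerate}
\end{lemma}

\begin{proof}
For $\fsl_{2k}$, write the natural module as a direct sum of planes $V_i$ and let $\fl$ be the stabilizer of this decomposition. Then $\fm$ is the sum of the modules $V_i^*\otimes V_j$, $i\ne j$. For $\fsp_{2k}$, use an orthogonal sum of symplectic planes $V_i$. Then $\fm$ is the sum of the modules $V_i\otimes V_j$, $i<j$.

For $\fso_N$, write the natural module as an orthogonal sum
$$V_0\oplus V_1\oplus\cdots\oplus V_k,\qquad \dim V_0\le3,\quad \dim V_1=\cdots=\dim V_k=4,$$
and let $\fl=\bigoplus_{i=0}^k\fso(V_i)$. For $i\ge1$ we have $\fso(V_i)\cong\fsl_2\oplus\fsl_2$ and $V_i\cong\C^2\otimes\C^2$, while $\fso(V_0)$ is abelian or isomorphic to $\fsl_2$. Since $\fm$ is the sum of the modules $V_i\otimes V_j$, $i<j$, both (a) and (b) hold.

For the exceptional types we use the standard decompositions (see \cite{Ad})
\begin{align*}
F_4&=\fso_9\oplus\Delta_9, & E_6&=(\fso_{10}\oplus\C)\oplus\Delta_{10}^+\oplus\Delta_{10}^-,\\
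E_8&=\fso_{16}\oplus\Delta_{16}^+, & E_7&=(\fso_{12}\oplus\fsl_2)\oplus(\Delta_{12}^+\otimes\C^2),
\end{align*}
where $\Delta_N$ and $\Delta_N^\pm$ are the spin and half-spin modules. Let $\fl$ be the subalgebra of $\fso_N$ just constructed, with the summand $\C$ added for $E_6$ and the summand $\fsl_2$ added for $E_7$. In each case $k\ge2$. The spin module of $\fso_N$ restricts to a sum of copies of the tensor product of the spin modules of the $\fso(V_i)$. For $i\ge 1$, the spin module of $\fso(V_i)$ is the sum of the natural modules of its two simple ideals. Every irreducible constituent thus has a factor $\C^2$ from $\fso(V_1)$ and another from $\fso(V_2)$, which gives (b).
\end{proof}

\begin{proposition}\label{most}
Theorem \ref{main} holds if $\g$ is simple and not of type $A_{2k}$ or $G_2$.
\end{proposition}

\begin{proof}
The values of $f$ span $\fsl_2$. By Lemma \ref{ranktwo}, we may number the variables so that $\Theta_a$ has rank at least $2$ on $\fsl_2$ for generic $a\in\fsl_2^{m-1}$. Linearly independent elements of $\fsl_2$ do not commute, so
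$$h=[f(a,y_1),f(a,y_2)]$$
does not vanish identically on $\fsl_2$. By Lemma \ref{weyl}, its generic value is an invertible traceless matrix, and hence semisimple. The elements $f(a,y_1)$ and $f(a,y_2)$ are then linearly independent and orthogonal to $h$. Consequently, for generic $a$, the image of $\Theta_a$ contains the orthogonal complement of a Cartan subalgebra of $\fsl_2$.

Now take $\fl$, $\fs$ and $\fm$ as in Lemma \ref{structure}, and let $a\in\fs^{m-1}$ be generic. By the above, $\Theta_a(\fs_i)$ contains the orthogonal complement of a Cartan subalgebra $\h_i$ in $\fs_i$ for each $i$.

We claim that $\Theta_a$ is invertible on $\fm$. On a summand $\C^2\otimes\C^2\otimes M'$, its determinant is a polynomial in $a$. If the components of $a$ in the ideals acting on $M'$ are zero, then $\Theta_a$ is the tensor product of the operator from Lemma \ref{cross} with the identity of $M'$. So this polynomial is nonzero, and the claim follows.

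The sum $\h$ of the $\h_i$ and the center of $\fl$ is a Cartan subalgebra of $\g$, and we have shown that
\begin{equation}\label{contains}
\h^\perp\subseteq\im\Theta_a\subseteq f(\g).
\end{equation}
Lemma \ref{brown} now gives $f(\g)=\g$.
\end{proof}

\begin{corollary}\label{compact}
Let $\g_0$ be a compact simple real Lie algebra, not of type $A_{2k}$ or $G_2$. If $f$ has real coefficients and is not an identity of $\fsu(2)$, then $f(\g_0)=\g_0$.
\end{corollary}

\begin{proof}
Let $\g$ be the complexification of $\g_0$. The algebra $\fl$ is the sum of a Cartan subalgebra and of the root spaces belonging to a symmetric set of roots. We may therefore assume that $\fl$ and all $\fs_i$ are complexifications of subalgebras of $\g_0$. Real points are Zariski dense, so the generic choices in the preceding proof can be made in $\g_0$. Then $\h$ is the complexification of a maximal abelian subalgebra $\ft$ of $\g_0$, and \eqref{contains} shows that $f(\g_0)$ contains the orthogonal complement of $\ft$ in $\g_0$.

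By Kostant's theorem \cite{Ko}, the orthogonal projection onto $\ft$ of an adjoint orbit in $\g_0$ is the convex hull of a Weyl group orbit. This convex hull contains $0$, so every adjoint orbit meets $f(\g_0)$.
\end{proof}

\subsection{The cyclic grading of $\fsl_3$}

For $k\in\mathbb{Z}/3\mathbb{Z}$, let $\fa_k$ be the space of traceless matrices in the span of the units $e_{i,i+k}$, with indices read modulo $3$. This defines a grading $\fsl_3=\fa_0\oplus\fa_1\oplus\fa_2$, in which $\fa_0$ is the diagonal Cartan subalgebra and each $\fa_k$ is spanned by Weyl matrices. Evaluations on these spaces were introduced in \cite{KBMR3}. For Lie polynomials we have one more symmetry at our disposal.

\begin{lemma}\label{diagonal}
Suppose that $f$ takes a nonzero diagonal value on $\fa_{k_1}\times\cdots\times\fa_{k_m}$. Then, after renumbering the variables, $\fa_0\subseteq\im\Theta_a$ for generic $a\in\fa_{k_1}\times\cdots\times\fa_{k_{m-1}}$.
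\end{lemma}

\begin{proof}
We have $k_1+\cdots+k_m=0$, so all values of $f$ on this product lie in $\fa_0$. Let $J=e_{13}+e_{22}+e_{31}$. The automorphisms $x\mapsto PxP^{-1}$ and $x\mapsto-Jx^TJ$ of $\fsl_3$ preserve every $\fa_k$, and hence also the span of these values. The first one has exactly two invariant lines in $\fa_0$, spanned by $Q$ and $Q^2$, and the second one interchanges them. The values therefore span the plane $\fa_0$, and Lemma \ref{ranktwo} applies.
\end{proof}

\begin{theorem}\label{sl3}
A multilinear Lie polynomial $f$ is either an identity of $\fsl_3$ or surjective on $\fsl_3$.
\end{theorem}

\begin{proof}
Suppose $f$ is not an identity. Its values on tuples of root vectors and diagonal matrices are weight vectors that span $\fsl_3$, so one of them is a nonzero diagonal matrix. By Lemma \ref{diagonal}, $\fa_0\subseteq f(\fsl_3)$.

Since $m\ge2$, we have $f(\fsl_3)=f(M_3)$. By \cite[Theorem 2]{KBMR3}, the image in $M_3$ of a multilinear polynomial with traceless values is zero, or consists of matrices whose cube is scalar, or contains all traceless matrices except possibly diagonalizable ones with a repeated eigenvalue. The inclusion $\fa_0\subseteq f(\fsl_3)$ excludes the first two cases and supplies the missing matrices in the third.
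\end{proof}

For the rest of this section, assume that $f$ is not an identity of $\fsl_2$, and fix the following data. Choose $c_1,\dots,c_m$ among the elements $e_{12}$, $e_{11}-e_{22}$, $e_{21}$ of $\fsl_2$ so that $f(c_1,\dots,c_m)$ is a nonzero diagonal matrix. This is possible by the weight argument used in the last proof. Put $k_i=1,0,-1$, respectively. Let
$$\iota_1,\iota_2\colon\fsl_2\to\fsl_3$$
be the embedding into the upper left corner and the irreducible representation, written in a weight basis with decreasing weights. Both $\iota_1(c_i)$ and $\iota_2(c_i)$ lie in $\fa_{k_i}$. We number the variables as in Lemma \ref{diagonal} and set
$$\mathcal{A}=\fa_{k_1}\times\cdots\times\fa_{k_{m-1}},\qquad c=(c_1,\dots,c_{m-1}).$$
Thus $\fa_0\subseteq\im\Theta_a$ for generic $a\in\mathcal A$. Moreover, $\Theta_c\ne0$ on $\fsl_2$, so that
\begin{equation}\label{adjoint}
u(c)\ne0\ \text{ on every $\fsl_2$-module containing the adjoint module.}
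\end{equation}

The next lemma and its proof are a special case of \cite[Lemma 3.1 and Proposition 2.2]{Vi}.

\begin{lemma}\label{blocks}
Let $n\ge5$ be odd. Every $x\in\fsl_n$ is similar to a block matrix whose diagonal blocks have sizes $3,2,\dots,2$ and are traceless diagonal matrices.
\end{lemma}

\begin{proof}
Let $x\ne0$. Then $x$ is not scalar, so we may assume that it is upper bidiagonal with a nonzero $(1,2)$ entry. Conjugating by $1+te_{21}$ gives a tridiagonal matrix whose $(2,2)$ entry can be prescribed, while the $(4,4)$ entry does not change. Choose $t$ so that these two entries have sum zero. The principal submatrix with indices $2,4$ is then diagonal and traceless, and the complementary principal submatrix is traceless. If $n=5$, the latter has indices $1,3,5$ and is diagonal too. If $n>5$, we apply induction to it.
\end{proof}

\begin{proposition}\label{odd}
Theorem \ref{main} holds for $\g=\fsl_n$ with $n$ odd.
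\end{proposition}

\begin{proof}
The case $n=3$ follows from Theorem \ref{sl3}, so let $n=3+2r$ with $r\ge1$. Take a tuple $a$ of block diagonal matrices whose component $a^{(0)}$ of size $3$ lies in $\mathcal A$ and whose components $a^{(1)},\dots,a^{(r)}$ of size $2$ lie in $\fsl_2^{m-1}$. We claim that for generic such $a$, the map $\Theta_a$ is invertible on each off-diagonal block.

For the blocks of size $2\times2$ this is Lemma \ref{cross}. The other blocks are the modules $\C^3\otimes\C^2$ and $(\C^3)^*\otimes\C^2$, and by Lemma \ref{weyl} it is enough to find one nonzero value of $u$ on each. Take $a^{(0)}=\iota_1(c)$ and $a^{(j)}=c$. With respect to $\iota_1$, both $\C^3$ and its dual contain $\C^2$. Hence both modules contain the adjoint module of $\fsl_2$, and \eqref{adjoint} proves the claim.

For generic $a$, the image of $\Theta_a$ also contains $\fa_0$ in the first diagonal block. By Lemma \ref{weyl}, in the $j$th diagonal block of size $2$ it contains an invertible traceless matrix $h_j$, which is semisimple. Now let $x$ have the form given by Lemma \ref{blocks}. After a conjugation by a block diagonal matrix, its first diagonal block lies in $\fa_0$ and the others lie in $\C h_1,\dots,\C h_r$. This conjugate of $x$ belongs to $\im\Theta_a$.
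\end{proof}

\subsection{The algebra $G_2$}

Let $\g$ be of type $G_2$. The long roots span a subalgebra $\fsl_3$, and
$$\g=\fsl_3\oplus\fm,\qquad \fm=\fsl_3^\perp\cong\C^3\oplus(\C^3)^*.$$
Every root is orthogonal to a root of the other length, and such a pair gives a subalgebra $\fsl_2\oplus\fsl_2$ of maximal rank. We recall from \cite{CM} that there are four nonzero nilpotent orbits. They are represented by a long root vector, a short root vector, a regular nilpotent element of $\fsl_3$, and a regular nilpotent element of $\g$.

\begin{proposition}\label{g2}
Theorem \ref{main} holds for $\g$ of type $G_2$.
\end{proposition}

\begin{proof}
By Propositions \ref{most} and \ref{odd}, $f(\g)$ contains all conjugates of the subalgebras $\fsl_2\oplus\fsl_2$ and $\fsl_3$. An element which is not nilpotent lies in the centralizer of its semisimple part. This centralizer is a Levi subalgebra of semisimple rank at most one, and so is contained in a conjugate of $\fsl_2\oplus\fsl_2$. In view of the list of nilpotent orbits, it remains to show that $f(\g)$ contains a regular nilpotent element.

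With respect to $\iota_2$, both $\C^3$ and its dual are isomorphic to the adjoint module of $\fsl_2$. By \eqref{adjoint} and Lemma \ref{weyl}, $\Theta_a$ is invertible on $\fm$ for generic $a\in\mathcal A$. Therefore
$$\fa_0\oplus\fm\subseteq\im\Theta_a\subseteq f(\g).$$
Conjugating by $\mathrm{SL}_3$, we see that $f(\g)$ contains every element whose component in $\fsl_3$ is diagonalizable.

Let $x$ be the sum of the two simple root vectors and let $\theta$ be the highest root. Then $x$ is regular nilpotent, $C(x)=\C x+\C e_\theta$, and all elements of $C(x)$ outside $\C e_\theta$ are regular nilpotent. A regular nilpotent element acts on the seven dimensional $\g$-module with a single Jordan block. It cannot lie in $\fsl_3$, for which this module is a direct sum of three submodules. Since the conjugates of $e_\theta$ span $\g$, there is a $g\in G$ with $ge_\theta\notin\fsl_3$. For $x'=gx$ we thus have
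$$C(x')\cap\fsl_3=0,\qquad\text{that is,}\qquad [\g,x']+\fm=\g.$$
The projection of the orbit $Gx$ onto $\fsl_3$ is therefore a submersion at $x'$, and its image contains a diagonalizable matrix. Hence $x\in f(\g)$.
\end{proof}

Propositions \ref{most}, \ref{odd} and \ref{g2} together prove Theorem \ref{main}.

\section{Orthogonal Lie algebras of large rank}\label{s4}

In this section $f$ may be an identity of $\fsl_2$. Let $V$ be a space of dimension $N$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. An orthogonal decomposition $V=V_1\oplus\cdots\oplus V_r$ splits $\fso(V)$ into the {\em diagonal blocks} $\fso(V_i)$ and the {\em off-diagonal blocks} $V_i\otimes V_j$, $i<j$. Our plan is to find, for a given $x\in\fso(V)$, a decomposition in which all diagonal blocks of $x$ vanish and $\Theta_a$ is invertible on all off-diagonal blocks.

\begin{lemma}\label{even}
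If $\dim V$ is even and at least $m$, then $u$ takes an invertible value on the natural module of $\fso(V)$.
\end{lemma}

\begin{proof}
Write $\dim V=2d$. The algebra $\fso(V)$ contains the operators $\diag(b,-b^T)$, $b\in M_d$. As is well known, $M_d$ has no nonzero multilinear identity of degree less than $2d$, and $\deg u=m-1<2d$. By Lemma \ref{weyl}, both $u(b_1,\dots,b_{m-1})$ and $u(-b_1^T,\dots,-b_{m-1}^T)$ are invertible for generic $b_i\in M_d$.
\end{proof}

\begin{lemma}\label{reverse}
For every $x\in\fso(V)$ there is an orthogonal decomposition $V=V^+\oplus V^-$ such that $xV^+\subseteq V^-$, $xV^-\subseteq V^+$, and $|\dim V^+-\dim V^-|\le1$.
\end{lemma}

\begin{proof}
By the normal form of skew-symmetric operators \cite[Chapter XI]{Ga}, $V$ is an orthogonal sum of invariant subspaces of two kinds. On each of them we define an orthogonal involution anticommuting with $x$.

A subspace of the first kind is the sum of two totally isotropic invariant subspaces. In dual bases of these, $x$ acts as $\diag(b,-b^T)$. Every matrix is similar to a symmetric one, so we may assume that $b=b^T$. Interchanging the two bases gives the required involution, and its eigenspaces have equal dimension.

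A subspace of the second kind has a basis $v,xv,\dots,x^{2k}v$ with $x^{2k+1}v=0$. As $x$ is skew-symmetric, $\langle x^iv,x^jv\rangle=0$ whenever $i+j$ is odd. We may therefore use $x^iv\mapsto\epsilon(-1)^ix^iv$ with either sign $\epsilon$. The dimensions of the eigenspaces differ by one.

Choose the signs $\epsilon$ alternately, and let $V^\pm$ be the eigenspaces of the resulting involution of $V$.
\end{proof}

\begin{theorem}\label{orth}
Let $f$ be a nonzero multilinear Lie polynomial of degree $m$. If $N\ge2m+2$, then $f(\fso_N)=\fso_N$.
\end{theorem}

\begin{proof}
Let $x\in\fso(V)$ and take $V^\pm$ from Lemma \ref{reverse}. Both spaces have dimension at least $m+1\ge3$. We first construct an orthogonal decomposition $V=V_1\oplus\cdots\oplus V_r$ such that
\begin{enumerate}
\item[(a)] all diagonal blocks of $x$ are zero, and
\item[(b)] all $V_i$, with at most one exception, have even dimension at least $m$.
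\end{enumerate}

If one of $V^+$, $V^-$ has even dimension, we take $V_1=V^+$ and $V_2=V^-$. Otherwise, choose a nonisotropic vector $p\in V^+$. The subspace of $V^-$ orthogonal to $xp$ has dimension greater than $\frac12\dim V^-$, so it contains a nonisotropic vector $q$. Set
$$V_1=V^+\cap p^\perp,\qquad V_2=V^-\cap q^\perp,\qquad V_3=\C p+\C q,$$
where $\perp$ now refers to the form on $V$. The spaces $V_1$ and $V_2$ have even dimension at least $m$. The diagonal block of $x$ on $V_3$ vanishes because $\langle xp,q\rangle=0$. Thus (a) and (b) hold.

Let $\fs=\bigoplus_i\fso(V_i)$ and consider an off-diagonal block $V_i\otimes V_j$. By (b), Lemma \ref{even} applies to one of the two factors, say to $V_i$. If the entries of $a$ lie in $\fso(V_i)$, then $\Theta_a$ acts on $V_i\otimes V_j$ as $u(a)\otimes1$, which is invertible for a suitable $a$. Hence the determinant of $\Theta_a$ on $V_i\otimes V_j$ is a nonzero polynomial in $a\in\fs^{m-1}$. For generic $a$, the map $\Theta_a$ is therefore invertible on all off-diagonal blocks, and (a) gives $x\in\im\Theta_a$.
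\end{proof}

The last proof has no direct symplectic analogue, since a long root vector of $\fsp_{2n}$ has a nonzero diagonal block with respect to every orthogonal decomposition of the natural module. We do not know whether each nonzero multilinear Lie polynomial is surjective on $\fsp_{2n}$ for all large $n$, or whether Corollary \ref{compact} extends to the types $A_{2k}$ and $G_2$.

\end{document}
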